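\documentclass[aip,preprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{twist}{Reversible twist theorem}
\newcommand{\bn}{{\bf n}}
\newcommand{\bu}{{\bf u}}
\newcommand{\be}{{\bf e}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pt}{P_{\rm trap}}

\begin{document}
\title{A sharp threshold for the trapping of swimmers in a vortex lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the permanent trapping of ellipsoidal swimmers, with speed $v$ and shape parameter $\alpha\in[-1,1]$, in one cell of a steady vortex lattice. Trapping in this flow has so far been mapped by simulation. We prove that almost every swimmer escapes when $v\ge\kappa_0(1-\alpha)$, where $\kappa_0=\frac12(71-17\sqrt{17})^{1/2}\approx0.476$, whatever its shape. We then determine the limit of the trapping probability as $v\to0$, with $\alpha$ bounded away from $-1$ and $v/(1-\alpha)\to\kappa$. Below a critical value $\kappa_*\approx0.39$, the limit is the fraction of the cell enclosed by an explicit streamline. Above it, the probability is exactly zero. The critical speed of slender swimmers is therefore asymptotic to $\kappa_*(1-\alpha)$, and at this speed the limiting probability jumps from about $0.76$ to zero. Both numbers are given by elliptic integrals.
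\end{abstract}
\maketitle

\begin{quotation}
A passive tracer never leaves a steady vortex, but a particle that propels itself might. Simulations suggest that the outcome depends on both speed and shape, and that a thin rod escapes however slowly it swims. Because a simulation runs for a finite time, it cannot tell a slow escape from permanent trapping. Here we decide the question for slow swimmers. Whenever such a swimmer lines up with the flow and faces upstream, the strain turns it one way and its own motion across the curved streamlines turns it the other. The average of this competition over one circuit determines which streamlines are barriers.
\end{quotation}

\section{Introduction}
The periodic array of counter-rotating vortices is a standard setting for the transport of self-propelled particles.\cite{TN,KBO,AS,BM} Torney and Neufeld\cite{TN} observed that elongated swimmers escape from a vortex above a critical speed $v^*(\alpha)$ that vanishes for rods, and they argued heuristically that it is linear in $\alpha$. Berman and Mitchell\cite{BM} computed the finite-time trapping probability for all shapes. They attributed trapping to invariant tori around a periodic orbit, or to attractors, and they located the bifurcations that destroy these objects numerically. They also suggested that reversible Kolmogorov--Arnold--Moser (KAM) theory should explain the tori.

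Later work has examined the invariant manifolds of the equilibria,\cite{BBBMS} and has computed the outermost trapping torus for circular swimmers, which disappears at $v\approx0.416$.\cite{SQGM} Analytical treatments of trapping have relied on axisymmetric vortices, in which the motion is integrable.\cite{TN,AW,TL} To our knowledge, for the lattice itself there has been no proof of a finite escape speed or of the linear law, and no formula for its slope or for the trapping probability.

In this paper we obtain all of these, for infinite time and without simulation. The main obstacle is that the threshold lies at a singular limit. As $\alpha\to1$, the swimmer stays aligned for long times and then flips abruptly, so its motion is not a regular perturbation of an integrable one. An escaping swimmer must also pass the stagnation points, where averaging fails.

Section~\ref{sec:model} sets up the model, and Sec.~\ref{sec:results} states the results. Section~\ref{sec:eq} proves the escape bound for all shapes, and Sec.~\ref{sec:escape} sharpens it for slender swimmers. Section~\ref{sec:tori} constructs the matching barriers, and Sec.~\ref{sec:concl} lists what remains open.

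\section{Model of swimmer dynamics}\label{sec:model}
\subsection{Cellular flow}
We use the equations of Refs.~\onlinecite{TN,BM}, with the lengths and times of Ref.~\onlinecite{BM} multiplied by $2\pi$. This leaves $v$ and $\alpha$ unchanged. The cell is $D=(0,\pi)^2$. Put
\[
\psi=\sin x\sin y,\qquad c=\cos x\cos y,\qquad \bu=(\psi_y,-\psi_x),\qquad U=|\bu|,
\]
so that $U^2=1-\psi^2-c^2$. A swimmer with orientation $\bn=(\cos\theta,\sin\theta)$ and speed $v>0$ obeys
\begin{equation}\label{eq:model}
(\dot x,\dot y)=\bu+v\bn,\qquad \dot\theta=\psi-\alpha c\sin2\theta .
\end{equation}
Circles have $\alpha=0$. Rods swimming along their axis have $\alpha=1$, and rods swimming across it have $\alpha=-1$. Throughout,
\[
\eps=1-\alpha,\qquad \lambda=v/\eps ,
\]
with $\lambda=\infty$ when $\alpha=1$.

As for passive ellipsoids,\cite{Szeri,WBM} the orientation can be written as $\bn=\bxi/|\bxi|$, where
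\begin{equation}\label{eq:xi}
\dot\bxi=(\nabla\bu-\eps E)\bxi,\qquad E=\operatorname{diag}(c,-c).
\end{equation}

A swimmer is \emph{trapped} if it stays in $D$ for all $t\ge0$. We write $\Pt(v,\alpha)$ for the normalized volume of trapped initial conditions in $D\times S^1$. Using the closed cell gives the same value, because a trajectory from $D$ cannot touch $\partial D$ without crossing it.

On the streamline $\psi=h$, a passive tracer has $\dot x^2=\sin^2x-h^2$. Its period and frequency are therefore
\[
T(h)=4\int_0^{\pi/2}\frac{d\zeta}{\sqrt{\cos^2\zeta+h^2\sin^2\zeta}},\qquad \omega(h)=\frac{2\pi}{T(h)} .
\]
Thus $\omega'>0$ on $(0,1]$, and $T=O(\log(1/h))$ as $h\to0$. Time averages over this orbit are denoted by $\langle\cdot\rangle$. The orbit encloses the fraction
\begin{equation}
\mathcal A(h)=\frac1{\pi^2}\int_h^1T(h')\,dh'
\end{equation}
of the cell.

\subsection{Symmetries}
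Equations~\eqref{eq:model} are invariant under quarter turns about the center of the cell. They are also reversible:\cite{AS,BM} the involution
\begin{equation}\label{eq:rev}
(x,y,\theta)\mapsto(\pi-x,y,-\theta)
\end{equation}
maps solutions to solutions with time reversed.

\subsection{Motion across streamlines}
We have $\dot\psi=v\,\bn\cdot\nabla\psi$. Let $H$ be the Hessian of $\psi$, which has diagonal entries $-\psi$ and off-diagonal entries $c$. Differentiating $\bu\cdot\nabla\psi=0$ gives $(\nabla\bu)^{\rm T}\nabla\psi+H\bu=0$. With Eq.~\eqref{eq:xi}, this yields
\begin{equation}\label{eq:key}
\frac{d}{dt}(\bxi\cdot\nabla\psi)=|\bxi|\,\bigl(v\,\bn\cdot H\bn-\eps\,\nabla\psi\cdot E\bn\bigr).
\end{equation}

Away from the center, $\dot\psi=0$ means $\bn=\sigma\be$, where $\be=\bu/U$. The sign is $\sigma=+1$ for a swimmer facing downstream and $\sigma=-1$ for one facing upstream. Since $u_1u_2=-\psi c$, we have $\bu\cdot H\bu=-\psi(U^2+2c^2)$ and $\nabla\psi\cdot E\bu=2\psi c^2$. Hence, at $\bn=\sigma\be$,
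\begin{equation}\label{eq:Gamma}
v\,\bn\cdot H\bn-\eps\,\nabla\psi\cdot E\bn=-\frac{\psi}{U}\,\Gamma_\sigma,\qquad
\Gamma_\sigma=vw+2\sigma\eps c^2,\qquad w=\frac{U^2+2c^2}{U}.
\end{equation}
So $\ddot\psi=-v\psi\Gamma_\sigma/U$ wherever $\dot\psi=0$, except at the center, where $\ddot\psi=-v^2$. Only $\Gamma_-$ can be negative.

\section{Probability of trapping}\label{sec:results}
\subsection{Balance on a streamline}
The average of $\Gamma_-$ over a streamline vanishes when $\lambda$ equals
\begin{equation}\label{eq:F}
F(h)=\frac{2\langle c^2\rangle}{\langle w\rangle},\qquad 0<h<1 .
\end{equation}

\begin{lemma}\label{lem:F}
Let $k=(1-h)/(1+h)$ and $z=\sin^2\zeta$. Then $F=4k^{3/2}A(k)/[(1+k)I(k)]$, where
\begin{equation}\label{eq:AI}
A=\int_0^{\pi/2}z\sqrt{\frac{1-k^2}{1-k^2z}}\,d\zeta,\qquad
I=\int_0^{\pi/2}\Bigl(1+\frac{kz}{1-k+kz}\Bigr)\sqrt{\frac{1+k}{1+kz}}\,d\zeta .
\end{equation}
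The function $F$ tends to zero at both ends of $(0,1)$. It has exactly one critical point $h_*$, which is a nondegenerate maximum.
\end{lemma}

\begin{proof}
A passive tracer has $\dot c=u_2^2-u_1^2$, so
\[
\dot c^2=U^4-4h^2c^2=[(1-h)^2-c^2][(1+h)^2-c^2].
\]
Setting $c=(1-h)\sin\zeta$ gives $dt=d\zeta/[(1+h)\sqrt{1-k^2z}]$. It also gives $U^2=(1-h^2)(1-kz)$ and $U^2+2c^2=(1-h^2)(1+kz)$. Therefore
\[
F=\frac{4k^{3/2}}{1+k}\,
\frac{\int_0^{\pi/2}z(1-k^2z)^{-1/2}\,d\zeta}{\int_0^{\pi/2}(1+kz)[(1-kz)(1-k^2z)]^{-1/2}\,d\zeta}.
\]
Multiply both integrals by $\sqrt{1-k^2}$, and in the lower one substitute $\tan\zeta\mapsto\tan\zeta/\sqrt{1-k}$. This gives Eq.~\eqref{eq:AI}. The limits follow because $I\ge\pi/2$, $A\le\pi/4$, and $A\to0$ as $k\to1$.

Call a positive function of $k$ \emph{log-convex} if its logarithm is convex in $\log k$. Products of log-convex functions are log-convex. By H\"older's inequality, so are their sums and integrals, and in particular so are power series with nonnegative coefficients.

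The first factor in the integrand of $I$ is such a series. The second factor is log-convex because
\[
\frac{d^2}{d(\log k)^2}\log\frac{1+k}{1+kz}=\frac{k}{(1+k)^2}-\frac{kz}{(1+kz)^2}\ge0 .
\]
Hence $I$ is log-convex.

Next, the square root in $A$ equals $\sqrt{1-Q}$, where $Q=k^2(1-z)/(1-k^2z)$ has nonnegative coefficients in $k$. The series of $1-\sqrt{1-Q}$ in $Q$ also has nonnegative coefficients. Thus $A=\frac\pi4(1-S)$, where $0\le S<1$ and $S$ has nonnegative coefficients in $k$. Hence $1/A=\frac4\pi\sum_jS^j$ is log-convex.

It follows that $d^2\log F/d(\log k)^2\le-k/(1+k)^2<0$, which proves the last assertion.
\end{proof}

Define $\kappa_*=F(h_*)$. For $0<\kappa<\kappa_*$, let $h_\kappa$ be the root of $F(h)=\kappa$ in $(0,h_*)$, and put $h_\kappa=0$ for $\kappa=0$.

Hand quadrature gives $F\approx0.3853$, $0.3898$, $0.3900$, $0.3879$ at $k=0.70$, $0.75$, $0.76$, $0.80$. Thus
\[
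\kappa_*\approx0.39,\qquad h_*\approx0.135,\qquad \mathcal A(h_*)\approx0.76 .
\]
None of the proofs uses these approximate values.

\subsection{Main results}
\begin{theorem}\label{thm:all}
Let $\kappa_0=\frac12(71-17\sqrt{17})^{1/2}$. If $\alpha\in[-1,1]$, $v>0$ and $v\ge\kappa_0(1-\alpha)$, then $\Pt(v,\alpha)=0$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Suppose that $0<v_j\to0$, $\inf_j\alpha_j>-1$, and $v_j/(1-\alpha_j)\to\kappa\in[0,\infty]$.

(a) If $\kappa>\kappa_*$, then $\Pt(v_j,\alpha_j)=0$ for all large $j$.

(b) If $\kappa<\kappa_*$, then
\[
\Pt(v_j,\alpha_j)\to\mathcal A(h_\kappa).
\]
Moreover, for each $\delta>0$ and all large $j$, every swimmer starting in $\psi>h_\kappa+\delta$ is trapped, whatever its orientation.
\end{theorem}

\begin{corollary}
(i) If $|\alpha|<1$, then $\Pt\to1$ as $v\to0$. If $\alpha=1$, then $\Pt=0$ for every $v>0$.

(ii) For each $\delta>0$ and all $\alpha<1$ close enough to $1$,
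\[
\Pt\ge\mathcal A(h_*)\ \text{ if }0<v\le(\kappa_*-\delta)(1-\alpha),\qquad
\Pt=0\ \text{ if }v\ge(\kappa_*+\delta)(1-\alpha).
\]
In particular, $v^*(\alpha)=\sup\{v:\Pt>0\}$ satisfies $v^*(\alpha)/(1-\alpha)\to\kappa_*$ as $\alpha\to1$.
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:sharp} with $\kappa=0$ and from Theorem~\ref{thm:all}. A sequence of counterexamples to (ii) with $\alpha_j\to1$ would have bounded $\lambda_j$, by Theorem~\ref{thm:all}. A subsequence along which $\lambda_j$ converges would then contradict Theorem~\ref{thm:sharp}.
\end{proof}

These statements agree with the published computations. At $v=0.01$, Berman and Mitchell\cite{BM} found their periodic orbit for $\alpha=0.97$ but not for $\alpha=0.98$, and the law $v^*\approx\kappa_*(1-\alpha)$ puts the threshold at $\alpha\approx0.974$. The threshold $0.416$ reported\cite{SQGM} for $\alpha=0$ lies below $\kappa_0$, as Theorem~\ref{thm:all} requires.

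\section{Equilibria and escape above an explicit speed}\label{sec:eq}
A swimmer can stay in $D$ forever by converging to an equilibrium on the boundary. These equilibria and their eigenvalues were found in Ref.~\onlinecite{BM}. We first show that this way of being trapped is exceptional.

\begin{lemma}\label{lem:bdry}
Suppose that $\alpha>-\frac12$, or that $(1-v^2)(1-2\alpha)^2<4v^2$. Then the trapped initial conditions with $\psi\to0$ form a null set.
\end{lemma}

\begin{proof}
The $\omega$-limit set of such a trajectory is a nonempty connected union of complete orbits in $\partial D\times S^1$. No corner is an equilibrium, and an orbit that stays on an edge must have $\bn$ tangent to it.

By symmetry, consider the edge $x=0$. There $\theta=\pm\pi/2$ and $\dot y=-\sin y\pm v$. The orbits that stay on the edge for all $t\in\mathbb R$ fill the segment $\theta=\pi/2$, $\sin y\ge v$. The four such segments are disjoint, so the trajectory approaches one of them.

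In the interior of the segment, $\dot y<0$. The trajectory therefore eventually crosses any given interior level of $y$ only downward. Hence $y$ converges, and the limit point is an equilibrium with $\sin y=v$.

Put $s=\cos y$ at this equilibrium. The eigenvalue along the edge is $-s$. The linearization in $(x,\theta-\pi/2)$ is
\[
M=\begin{pmatrix}s&-v\\ v&2\alpha s\end{pmatrix},
\]
with trace $(1+2\alpha)s$ and discriminant $(1-v^2)(1-2\alpha)^2-4v^2$.

Suppose the discriminant is negative. The line $x=0$, $\theta=\pi/2$ is invariant, so the vector $(x,\theta-\pi/2)$ solves a linear system whose matrix tends to $M$. This vector then rotates indefinitely, and $x$ changes sign. That is impossible for a trapped swimmer.

Otherwise $s\ne0$ and $\alpha>-\frac12$, so either $-s$ or the trace is positive. The equilibrium then has an eigenvalue with positive real part. By the center-stable manifold theorem,\cite{Shub} the points converging to it lie in countably many $C^1$ submanifolds of dimension at most two.
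\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
In $D$ we have $c^2<1-U^2$. Away from the center it follows that
\begin{equation}\label{eq:k0}
\frac{2c^2}{w}=\frac{2c^2U}{U^2+2c^2}<\frac{2U(1-U^2)}{2-U^2}\le\kappa_0 ,
\end{equation}
where the maximum is attained at $U^2=(5-\sqrt{17})/2$. So $\Gamma_\pm>0$, and $\ddot\psi<0$ wherever $\dot\psi=0$.

Along a trapped trajectory, $\dot\psi$ therefore has at most one zero, and $\psi$ converges. A positive limit would give an $\omega$-limit set in $D\times S^1$ on which $\dot\psi=\ddot\psi=0$, which is impossible. Hence $\psi\to0$.

It remains to check the hypothesis of Lemma~\ref{lem:bdry} when $m=1-2\alpha\ge2$. Since $\kappa_0^2>2/9$,
\[
v^2\ge\kappa_0^2\frac{(1+m)^2}{4}>\frac{(1+m)^2}{18}\ge\frac m4\ge\frac{m^2}{m^2+4}.
\]
This is the required inequality.
\end{proof}

Equation~\eqref{eq:k0} also shows that $\kappa_*<\kappa_0<1$.

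\section{Escape of slender swimmers}\label{sec:escape}
We now replace the pointwise condition $\Gamma_->0$ by its average. The estimates must hold up to the corners of the cell. In the next two subsections, $0<\kappa'<1$ and $0<h_1<1$ are fixed numbers such that
\begin{equation}\label{eq:hyp}
F<\kappa'\ \text{ on }(0,h_1].
\end{equation}

\subsection{A corrector up to the separatrix}
\begin{lemma}\label{lem:corr}
Let $G=\kappa'w-2c^2$. There are a smooth function $f$ on $\{0\le\psi\le h_1\}\subset\overline D$ and a constant $m_0>0$ such that $G-\bu\cdot\nabla f\ge m_0/U$ away from the corners.
\end{lemma}

\begin{proof}
The function
\[
U(G-\bu\cdot\nabla f)=\kappa'(U^2+2c^2)-U(2c^2+\bu\cdot\nabla f)
\]
is continuous on this compact set and equals $2\kappa'$ at the corners. It suffices to make it positive.

Parametrize an edge by the time $t\in\mathbb R$ of a passive tracer. Since $G\to+\infty$ as $|t|\to\infty$, there is a smooth, compactly supported function smaller than $G$ whose integral is zero. Its primitive has compact support in the open edge. Extend the four primitives smoothly to a function $f_0$ on $\overline D$. Then $U(G-\bu\cdot\nabla f_0)>0$ on $\partial D$, and hence on $\{\psi\le2\delta\}$ for some small $\delta>0$.

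On $\{\delta\le\psi\le h_1\}$, solve $\bu\cdot\nabla f_1=G-\langle G\rangle$ by integrating along streamlines. Here $G-\bu\cdot\nabla f_1=\langle w\rangle(\kappa'-F)>0$.

Finally, join $f_0$ and $f_1$ with a partition of unity that depends only on $\psi$. It is annihilated by $\bu\cdot\nabla$, so the inequality is preserved.
\end{proof}

\subsection{A one-way strip in phase space}
Put $L=1+2\max|f|$ and
\[
Z=\frac{U\,\bn\cdot\nabla\psi}{\psi},\qquad \mathcal S=\{0<\psi\le h_1,\ |Z|\le L\eps\}.
\]
The sign of $Z$ is that of $\dot\psi$.

\begin{lemma}\label{lem:strip}
Fix $h_2\in(0,h_1)$. For all small $\eps$ and all $\lambda\in[\kappa',1]$, the following hold.

(i) No trajectory remains in $\mathcal S$ forever.

(ii) If a trapped trajectory has $\psi\le h_2$ and $\dot\psi\le0$ at some time, then $\psi\to0$.
\end{lemma}

\begin{proof}
We have $U^2=\sin^2x+\sin^2y-2\psi^2\ge2\psi(1-h_1)$. The component of $\bn$ normal to the streamline is $\psi Z/U^2$. So in $\mathcal S$,
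\[
\bn=\sigma\be+O(\eps\psi/U^2)=\sigma\be+O(\eps),
\]
and $\sigma$ is constant during each visit to $\mathcal S$. All constants here are uniform up to $\partial D$.

By Eq.~\eqref{eq:key},
\[
\dot Z=\frac U\psi\bigl(v\,\bn\cdot H\bn-\eps\nabla\psi\cdot E\bn\bigr)+Z\frac{d}{dt}\log\frac{U}{|\bxi|}-\frac{vZ^2}{U}.
\]
By Eq.~\eqref{eq:Gamma} and the first estimate on $\bn$, the first term is $-\Gamma_\sigma+O(\eps^2/U)$. For the second term,
\[
\frac{d}{dt}\log U=\be\cdot E\be+O(\eps/U),\qquad
\frac{d}{dt}\log|\bxi|=\alpha\,\bn\cdot E\bn=\be\cdot E\be+O(\eps).
\]
Therefore
\[
\dot Z=-\Gamma_\sigma+O(\eps^2/U)\quad\text{in }\mathcal S .
\]

Set $Y=Z$ if $\sigma=+1$, and $Y=Z+\eps f$ if $\sigma=-1$. In the first case, $\Gamma_+\ge\eps\kappa'(1-h_1^2)/U$. In the second, $\Gamma_--\eps\bu\cdot\nabla f\ge\eps m_0/U$ by Lemma~\ref{lem:corr}. Since $U\le1$, both cases give $\dot Y\le-m_1\eps$ for small $\eps$, with a constant $m_1>0$.

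Two facts follow. A visit to $\mathcal S$ lasts at most $3L/m_1$, which proves (i). During a visit, $Z$ cannot rise by more than $2\eps\max|f|<L\eps$.

For (ii), suppose first that $-L\eps<Z\le0$ at the given time. The trajectory cannot leave $\mathcal S$ through $Z=L\eps$, by the second fact. It cannot leave through $\psi=h_1$, because $\psi$ changes by only $O(\eps)$ during the visit. So in every case it reaches a point with $Z\le-L\eps$ and $\psi\le h_1$.

From then on, $\psi$ decreases as long as $Z<0$. A return to $Z=0$ would require a rise of $L\eps$ within $\mathcal S$, so $\psi$ decreases forever. If its limit were positive, $\dot\psi$ would vanish on the $\omega$-limit set. Then $Z\to0$, contrary to (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Choose $\kappa'$ with $\kappa_*<\kappa'<\min(\kappa,1)$. By Theorem~\ref{thm:all} we may assume that $\kappa'\le\lambda_j\le1$, so that $\eps_j\to0$. Take $h_2=\sqrt{1-\kappa'^2}$ and any $h_1\in(h_2,1)$. Condition~\eqref{eq:hyp} holds.

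Where $\psi\ge h_2$ we have $U\le\kappa'$, and so $\Gamma_-=vU+2c^2(v/U-\eps)>0$. In this region, therefore, $\dot\psi=0$ implies $\ddot\psi<0$.

Suppose that a trapped trajectory never meets the hypothesis of Lemma~\ref{lem:strip}(ii). Every zero of $\dot\psi$ is then a strict maximum of $\psi$, so $\psi$ is eventually monotone. Its limit is positive, since $\psi$ can decrease only while $\psi>h_2$. On the $\omega$-limit set we have $\dot\psi=\ddot\psi=0$, so the limit is less than $h_2$ and $Z\to0$. This contradicts Lemma~\ref{lem:strip}(i).

Every trapped trajectory thus has $\psi\to0$, and Lemma~\ref{lem:bdry} finishes the proof.
\end{proof}

\subsection{Streamline coordinates and the outer region}\label{sec:coords}
For $0<h<1$, let $\phi$ be the angle variable defined by $\bu\cdot\nabla\phi=\omega(\psi)$, with $\phi=0$ on the half-line $x=\pi/2$, $y<\pi/2$. Put $h=\psi$, and describe the orientation by the angle $\gamma$ defined through
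\[
(\bxi\cdot\nabla\phi,\ \bxi\cdot\nabla\psi)=R\,(\cos\gamma,\sin\gamma),\qquad R>0 .
\]
Then $\gamma=0$ is downstream and $\gamma=\pi$ is upstream.

The computation that gave Eq.~\eqref{eq:key} also gives $\frac{d}{dt}(\bxi\cdot\nabla\phi)=\omega'\,\bxi\cdot\nabla\psi+O(\eps|\bxi|)$ for $\lambda\in[0,1]$. With $a=\omega'>0$, the equations become
\begin{equation}\label{eq:slow}
\dot h=\eps p\sin\gamma,\qquad \dot\phi=\omega(h)+\eps q,\qquad \dot\gamma=-a(h)\sin^2\gamma+\eps g .
\end{equation}
The functions $p,q,g$ are analytic in $(h,\phi,\gamma)$, periodic in both angles, and affine in $\lambda$. They have no other dependence on $\eps$.

At $\gamma=0$ or $\pi$ we have $\bxi=\sigma R\bu/\omega$. Equations~\eqref{eq:key} and \eqref{eq:Gamma} then give $\eps g=-\sigma h\Gamma_\sigma/\omega$. Writing $\bar g$ for the average of $g$ over $\phi$, we obtain
\begin{equation}\label{eq:b}
\bar g(h,0)=-b_+,\qquad \bar g(h,\pi)=-b_-,\qquad b_\pm=\frac{h\langle w\rangle}{\omega}\,\bigl(F(h)\pm\lambda\bigr).
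\end{equation}
The involution \eqref{eq:rev} becomes $(h,\phi,\gamma)\mapsto(h,-\phi,-\gamma)$, and reversibility makes $g$ even under it.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:sharp}(b)]
The bound is trivial for $\kappa=0$, so let $0<\kappa<\kappa_*$. Then $\eps_j\to0$. Choose $h_2<h_1<h_\kappa$ and $\kappa'\in(F(h_1),\kappa)$. Lemmas~\ref{lem:bdry} and \ref{lem:strip} show that, for large $j$, almost every swimmer that reaches the set $\{\psi\le h_2,\ \dot\psi\le0\}$ escapes.

Consider the swimmers that start in a compact subset of $\{0<h<h_2,\ 0<\gamma<\pi\}$. They have $\gamma\le\pi-\eta$ for some $\eta>0$. On compact ranges of $h$, the function $g(h,\phi,0)$ is bounded above by a negative constant. Hence, for small $\eps$ and some $m_2>0$,
\[
\dot\gamma\le-m_2(\sin^2\gamma+\eps)\qquad\text{for }0\le\gamma\le\pi-\eta .
\]
These swimmers reach $\gamma=0$ within a time $O(\eps^{-1/2})$, during which $h$ changes by $O(\eps^{1/2})$. They therefore reach the set above.

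Exhausting by compact subsets gives $\limsup\Pt\le\mathcal A(h_2)$. Now let $h_2\to h_\kappa$.
\end{proof}

\section{Invariant tori and periodic orbits}\label{sec:tori}
It remains to prove the last assertion of Theorem~\ref{thm:sharp}(b), which implies $\liminf\Pt\ge\mathcal A(h_\kappa)$. It is enough to find one invariant torus close to $\{\psi=h_0\}\times S^1$, with $h_0$ arbitrarily close to $h_\kappa$. We use the following result of Moser\cite{Moser} and Sevryuk (Ref.~\onlinecite{Sevryuk}, Theorem~1.1).

\begin{twist}
Given $\tau\ne0$ and $r>0$, there is a $\delta>0$ with the following property. Let
\[
\mathcal P(\phi,J)=(\phi+\mu+\tau J+f_1,\ J+f_2),\qquad\mu\in\mathbb R,
\]
where $f_1,f_2$ are real on real arguments, $2\pi$-periodic in $\phi$, and holomorphic and bounded by $\delta$ on $|\operatorname{Im}\phi|<r$, $|J|<r$. If $\mathcal P$ is reversed by $(\phi,J)\mapsto(-\phi,J)$, then it has an invariant closed curve that is a graph over $\phi$ in $|J|<r/2$.
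\end{twist}

The number $\delta$ can be taken independent of $\mu$, by compactness, since only $\mu$ modulo $2\pi$ matters.

In both applications below, $\mathcal P$ is a return map and the trajectories through the curve stay in a thin shell around $\psi=h_0$. They sweep out an invariant torus that meets each section of the shell in a noncontractible circle. This torus separates the two boundary components of the shell, so every swimmer on its inner side is trapped.

By passing to subsequences, we may assume that either $\alpha_j\to\alpha\in(-1,1)$ or $\alpha_j\to1$.

\subsection{Fixed shape: small $v$ limit}
Suppose that $\alpha_j\to\alpha\in(-1,1)$. Then $\kappa=0$, and we need tori arbitrarily near the separatrix.

At $v=0$, Eq.~\eqref{eq:xi} is a linear periodic system on each streamline. Let $M_h\in SL(2,\mathbb R)$ be its monodromy matrix based at $\phi=0$. In general flows, such a matrix can be elliptic or hyperbolic, which corresponds to tumbling or alignment.\cite{Szeri,WBM} We show that it is elliptic for small $h$.

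The ratio $\varrho=\sin x/\sin y$ satisfies $\dot\varrho=2c\varrho$ and $h\le\varrho\le1/h$. Put $\eta_1=\varrho^{-\alpha/2}\xi_1$ and $\eta_2=\varrho^{\alpha/2}\xi_2$. Then
\[
\dot\eta_1=-h\varrho^{-\alpha}\eta_2,\qquad \dot\eta_2=h\varrho^{\alpha}\eta_1 .
\]
In one period, the argument of $(\eta_1,\eta_2)$ therefore advances by an amount in $(0,\,T(h)h^{1-|\alpha|}]$. The upper limit tends to zero with $h$. So for small $h$, the matrix $M_h$ has no real eigenvector, and its rotation angle $\rho(h)$ is positive, analytic, and tends to zero. In particular, $\rho'(h_0)\ne0$ for some arbitrarily small $h_0$.

Reversibility gives $M_h^{-1}=\Sigma M_h\Sigma$ with $\Sigma=\operatorname{diag}(1,-1)$. The diagonal entries of $M_h$ are thus equal, and
\[
M_h=\begin{pmatrix}\cos\rho&-d^{-1}\sin\rho\\ d\sin\rho&\cos\rho\end{pmatrix},
\]
with $d(h)>0$ analytic.

On the section $\phi=0$, use the coordinates $\vartheta=\arg(\xi_1+i\xi_2/d)$ and $J=\rho(h)-\rho(h_0)$. The return map at $v=0$ is
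\[
(\vartheta,J)\mapsto(\vartheta+\rho(h_0)+J,\ J).
\]
For all nearby $(v,\alpha)$, the return map is analytic in the variables and parameters, and it is reversed by $\vartheta\mapsto-\vartheta$. The twist theorem, with $r$ as small as we wish, supplies the required torus for large $j$.

\subsection{Slender swimmers}
Now let $\eps=\eps_j\to0$ and $\lambda=\lambda_j\to\kappa<\kappa_*$. Fix $h_0$ with $F(h_0)>\kappa$, so that $b_\pm(h_0)>0$ for large $j$.

All estimates below hold uniformly for complex $h$ and $\phi$ with $|h-h_0|\le r_0$ and $|\operatorname{Im}\phi|\le r_0$. Here $r_0$ is fixed, and is small enough that the real parts of $a$ and $b_\pm$ have a positive lower bound.

\emph{Step 1: removing the fast angle.}
Let $\chi_0$ and $\chi_1$ be the solutions, with zero average in $\phi$, of
\[
\omega\,\partial_\phi\chi_0=\bar g-g,\qquad \omega\,\partial_\phi\chi_1=-a\chi_0\sin2\gamma .
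\]
Put $\chi=\chi_0+\chi_1$ and $\tilde\gamma=\gamma+\eps\chi$. The function $\chi$ is odd in $(\phi,\gamma)$, so the involution is still $(h,\phi,\tilde\gamma)\mapsto(h,-\phi,-\tilde\gamma)$. From Eq.~\eqref{eq:slow},
\begin{align*}
\dot{\tilde\gamma}&=-a\sin^2\tilde\gamma+\eps\bigl[g+\omega\partial_\phi\chi+a\chi\sin2\gamma-a\,\partial_\gamma\chi\,\sin^2\gamma\bigr]+O(\eps^2)\\
&=-a\sin^2\tilde\gamma+\eps\bar g(h,\tilde\gamma)+O(\eps\sin^2\tilde\gamma+\eps^2).
\end{align*}
The second line holds for real $\tilde\gamma$, and uses the fact that $\chi_1$ contains the factor $\sin2\gamma$.

Define $b(h,s)=b_+\cos^2(s/2)+b_-\sin^2(s/2)$. The function $\bar g+b$ is even and $2\pi$-periodic in $s$, and it vanishes at $0$ and $\pi$ by Eq.~\eqref{eq:b}. It is therefore $O(\sin^2s)$. With $s=-\tilde\gamma$ real, we obtain
\begin{equation}\label{eq:s}
\dot s=\Delta(h,s)\,[1+O(\eps)],\qquad \Delta=a(h)\sin^2s+\eps\,b(h,s),
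\end{equation}
where $|\Delta|\ge m_3(\sin^2s+\eps)$ for a constant $m_3>0$. The error in Eq.~\eqref{eq:s} is relative, so it remains small during the long aligned phases.

\emph{Step 2: the return map.}
Take $s\in[0,2\pi]$ as the independent variable. Then
\[
\frac{dh}{ds}=O\Bigl(\eps\,\frac{|\sin s|+\eps}{\sin^2s+\eps}\Bigr),\qquad
\frac{d\phi}{ds}=\frac{\omega}{\Delta}\,[1+O(\eps)] .
\]
Write $\ell=\log(1/\eps)$. We use the elementary estimates
\[
\int_0^{2\pi}\frac{ds}{\sin^2s+\eps}=O(\eps^{-1/2}),\quad
\int_0^{2\pi}\frac{|\sin s|\,ds}{\sin^2s+\eps}=O(\ell),\quad
\partial_h\frac\omega\Delta=O\Bigl(\frac1{\sin^2s+\eps}\Bigr).
\]

Start from $h(0)=h_0+\sqrt\eps\,J$, with $|J|<r$ and $|\operatorname{Im}\phi(0)|<r$. As long as the solution remains in the complex domain,
\begin{equation}\label{eq:sol}
h(s)=h(0)+O(\eps\ell),\qquad
\phi(s)=\phi(0)+\int_0^s\frac{\omega(h(0))\,ds'}{\Delta(h(0),s')}+O(\sqrt\eps\,\ell).
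\end{equation}
The integral is real at $h(0)=h_0$, and its derivative in $h(0)$ is $O(\eps^{-1/2})$. Its imaginary part is therefore $O(r)$. If $r$ is a small enough constant, the solution stays in the domain up to $s=2\pi$, and it depends holomorphically on its initial data.

Let $\Theta_\eps(h)=\int_0^{2\pi}\omega\,ds/\Delta$. For real $h$, rescaling $s$ by $\sqrt\eps$ near $0$ and near $\pi$ gives
\begin{equation}\label{eq:Theta}
\sqrt\eps\,\Theta_\eps(h)\to\Theta(h)=\frac{\pi\omega}{\sqrt a}\Bigl(\frac1{\sqrt{b_+}}+\frac1{\sqrt{b_-}}\Bigr),
\end{equation}
where $b_\pm$ are evaluated at $\lambda=\kappa$. The functions $\sqrt\eps\,\Theta_\eps$ are holomorphic and uniformly bounded. By Vitali's theorem, they converge together with their derivatives near $h_0$.

By Eq.~\eqref{eq:sol}, the return map to $s=0\pmod{2\pi}$ is thus
\[
(\phi,J)\mapsto\bigl(\phi+\Theta_\eps(h_0)+\Theta'(h_0)J+o(1),\ J+o(1)\bigr),
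\]
uniformly on the fixed domain $|\operatorname{Im}\phi|<r$, $|J|<r$. The involution preserves this section, so the map is reversed by $\phi\mapsto-\phi$.

\emph{Step 3: the twist.}
By Lemma~\ref{lem:F}, the set $\{F>\kappa\}$ is an interval with left end $h_\kappa$. The function $\Theta$ is analytic on it. At the right end, $b_-\to0$, while $\omega$ and $a$ have finite positive limits. This includes the case $\kappa=0$, in which the right end is $h=1$ and $b_-=2h\langle c^2\rangle/\omega$.

Hence $\Theta$ is unbounded, and the zeros of $\Theta'$ are isolated. We may therefore choose $h_0$ arbitrarily close to $h_\kappa$ with $\Theta'(h_0)\ne0$. For large $j$, the twist theorem gives an invariant torus on which $\psi=h_0+O(\sqrt\eps)$. This completes the proof of Theorem~\ref{thm:sharp}.\qed

\subsection{The fold of symmetric periodic orbits}
The same function $F$ locates a fold of periodic orbits, of the kind that Ref.~\onlinecite{BM} associates with the end of trapping for parallel swimmers.

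The points with $\gamma=\pi$ and $\phi=0$ or $\pi$ are fixed by the involution. An orbit that starts at $(h,0,\pi)$ is therefore periodic if it again has $\gamma=\pi$ on reaching $\phi=\pi$. By Eq.~\eqref{eq:slow} and the evenness of $g$, the value of $(\gamma-\pi)/\eps$ at that moment is
\[
-\pi b_-(h)/\omega(h)+O(\eps),
\]
and it is analytic in $(h,\lambda,\eps)$.

The implicit function theorem gives symmetric periodic orbits along a curve $\lambda=F(h)+O(\eps)$. The error is $C^2$-small on compact ranges of $h$. Since $F''(h_*)<0$, this curve has a fold at
\[
v=\kappa_*(1-\alpha)+O\bigl((1-\alpha)^2\bigr).
\]

At a small distance $r$ from the center, Eq.~\eqref{eq:AI} gives $F\sim r^3/4$. After the change of units, this is the relation $v=2\pi^3(1-\alpha)r^3$ of the circular approximation in Ref.~\onlinecite{BM}. That approximation has no maximum, and so it cannot produce the threshold.

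\section{Conclusion}\label{sec:concl}
The trapping of slow swimmers in the vortex lattice is governed by one streamline average, $F(h)$. Where $F$ exceeds $v/(1-\alpha)$, a slender swimmer keeps tumbling and invariant tori form. These tori enclose the entire core of the vortex, and outside them a fraction of swimmers tending to one escapes. The last tori disappear on the streamline $h_*$, well away from the center, which is why the limiting probability is discontinuous. Below the threshold, the limit $\mathcal A(h_\kappa)$ is monotone in $\kappa$. The oscillations of $\Pt$ seen at finite speed\cite{BM} therefore die out as $v\to0$, as long as $\alpha$ stays away from $-1$.

Several questions remain. Theorem~\ref{thm:sharp} gives no rate of convergence, and it does not describe the window $v/(1-\alpha)\to\kappa_*$. It also excludes $\alpha\to-1$, where our estimate on the tumbling angle degenerates. Finally, the reentrant trapping of perpendicular swimmers at intermediate speeds\cite{BM} is confined by Theorem~\ref{thm:all} to $v<\kappa_0(1-\alpha)$, but the bifurcation sequence behind it still rests on computation.

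\end{document}
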